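\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbb{R}}}
\newcommand\cN{{\mathcal{N}}}
\newcommand\cZ{{\mathcal{Z}}}
\newcommand\cE{{\mathcal{E}}}
\newcommand\cA{{\mathcal{A}}}
\newcommand\sd{{\mathsf{d}}}
\newcommand\sS{{\mathsf{s}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Polynomial bounds for the mass-critical 4NLS]
{Polynomial bounds and scattering beyond $L^2$ for the mass-critical fourth-order Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the defocusing mass-critical fourth-order Schr\"odinger equation in dimensions $n\ge 8$, we bound the scattering norm of every solution by a power of its mass. The bound survives polynomially small errors in the equation. We deduce global wellposedness and scattering for arbitrarily large data in scale-invariant spaces strictly larger than $L^2$, on which no conservation law is available, without any symmetry or a priori bound. In the focusing case, $n\ge5$, we prove scattering without symmetry below one third of the mass of the ground state, uniformly in the dimension.
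\end{abstract}

\maketitle

\section{Introduction}

Fourth-order dispersion was added to the nonlinear Schr\"odinger equation by Karpman \cite{Kar} and Karpman and Shagalov \cite{KarSha} in the study of laser beams. We consider the homogeneous mass-critical model
\begin{equation}\label{4NLS}
i\partial_tu+\Delta^2u+\lambda|u|^{\frac8n}u=0,\qquad u:\R\times\R^n\to\mathbb{C},
\end{equation}
which is defocusing for $\lambda=1$ and focusing for $\lambda=-1$. The mass $M(u)=\|u(t)\|_{L^2}^2$ is conserved. The rescaling $u\mapsto\mu^{n/2}u(\mu^4t,\mu x)$ preserves the equation, the mass, and the scattering norm
$$\|u\|_{Z(I)}=\|u\|_{L^{\frac{2(n+4)}n}(I\times\R^n)}.$$

Pausader and Shao \cite{PauSha} proved that for $n\ge5$ and $\lambda=1$ every $L^2$ solution is global and scatters, with
\begin{equation}\label{Qual}
\|u\|_{Z(\R)}\le C(M(u)).
\end{equation}
Their proof follows the concentration-compactness method of Kenig and Merle \cite{KenMer} and Killip, Tao and Visan \cite{KilTaoVis}. Like most large data theorems for critical equations, it leaves two basic questions open.

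The first is the size of the bound. A compactness proof gives no information on the function $C$ in \eqref{Qual}. For the energy-critical second-order Schr\"odinger and wave equations, the explicit bounds of Bourgain \cite{Bou99}, Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} and Tao \cite{Tao05,Tao06} are exponentials or towers of exponentials, while the true growth is expected to be polynomial. Dodson \cite{DodBesov} obtained polynomial bounds for data in $L^1$-based critical Besov spaces, which are much smaller than the critical Sobolev space. We know of no polynomial bound in terms of the conserved norm alone for a mass-critical or energy-critical Schr\"odinger equation.

The second is whether the theory can be carried out in a critical space whose norm is not conserved. Results in this direction usually assume that the critical norm stays bounded; see Kenig and Merle \cite{KenMer10} and, for fourth-order equations, Miao and Zheng \cite{MiaZhe}. The unconditional results we know of require radial symmetry, as in Dodson \cite{DodWave}, or data with more decay and regularity, as in \cite{DodBesov}.

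We answer both questions for \eqref{4NLS} in dimensions $n\ge 8$.

\begin{theorem}\label{MainThm}
Let $n\ge8$ and $\lambda=1$. There exists $C=C(n)$ such that, for every $u_0\in L^2$, the solution of \eqref{4NLS} with $u(0)=u_0$ is global and satisfies
\begin{equation}\label{Poly}
\|u\|_{Z(\R)}\le\bigl(2+M(u_0)\bigr)^{C}.
\end{equation}
\end{theorem}

The proof is direct and does not use \eqref{Qual}. Up to the value of $C$ the bound is optimal, since a superposition of many distant small solutions has $\|u\|_{Z(\R)}^{2(n+4)/n}\gtrsim M(u)$.

Let $\cZ$ be the space of tempered distributions $f$ such that
$$\|f\|_{\cZ}=\|e^{it\Delta^2}f\|_{Z(\R)}<\infty.$$
This is the natural space for the local theory, and it contains $L^2$.

\begin{theorem}\label{InfThm}
Let $n\ge8$ and $\lambda=1$. There exists $C_\ast=C_\ast(n)$ with the following property. Suppose that $u_0=v_0+w_0$ where, for some $A\ge2$,
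\begin{equation}\label{Split}
\|v_0\|_{L^2}\le A,\qquad\|w_0\|_{\cZ}\le A^{-C_\ast}.
\end{equation}
Then \eqref{4NLS} has a unique global solution $u\in Z(\R)$ with $u(0)=u_0$. It satisfies $\|u\|_{Z(\R)}\le A^{C_\ast}$. Moreover $e^{-it\Delta^2}u(t)-u_0$ belongs to $C(\R,L^2)$ and converges in $L^2$ as $t\to\pm\infty$.
\end{theorem}

Because the relation in \eqref{Split} is polynomial, it holds for every element of some scale-invariant spaces larger than $L^2$. Let $\dot B^0_{2,r}$ be the space of sums $f=\sum_NP_Nf$ with $\sum_N\|P_Nf\|_{L^2}^r<\infty$, where $P_N$ are the Littlewood--Paley operators. Thus $\dot B^0_{2,2}=L^2$.

\begin{corollary}\label{BesovCor}
Let $n\ge8$ and $\lambda=1$. There exists $r_0=r_0(n)>2$ such that, for $2<r<r_0$, every $u_0\in\dot B^0_{2,r}$ gives rise to a unique global solution $u\in C(\R,\dot B^0_{2,r})\cap Z(\R)$. This solution scatters in $\dot B^0_{2,r}$, and
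$$\|u\|_{Z(\R)}\le\bigl(2+\|u_0\|_{\dot B^0_{2,r}}\bigr)^{C(n,r)}.$$
\end{corollary}

\begin{remark}
The corollary covers all data with $|\xi|^{\frac n2-\frac nr}\hat u_0\in L^r$. In particular it covers all $u_0$ such that
$$|\hat u_0(\xi)|\le B\,|\xi|^{-n/2}\bigl(2+|\log|\xi||\bigr)^{-1/2},$$
with $B$ arbitrarily large. Such data may have infinite mass at both low and high frequencies, and infinite energy.
\end{remark}

In the focusing case the obstruction to scattering is a ground state $Q$, a nonzero solution of $\Delta^2Q+Q=|Q|^{8/n}Q$ with least mass; see Fibich, Ilan and Papanicolaou \cite{FIP}. Radial solutions of negative energy have recently been shown to blow up in finite time \cite{BlowUp}. Pausader and Shao proved scattering below $M(Q)$ for radial data, and stated it below $4^{-n/8}M(Q)$ for general data. The loss is due to possible traveling solitons, which cannot be put at rest because there is no Galilean invariance. Inui, Komada and Nishimura \cite{IKN} removed this obstruction for $\dot H^{s}$-critical powers with $1/2\le s<2$, a range that excludes \eqref{4NLS}. We show that the loss does not degenerate with the dimension.

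\begin{theorem}\label{FocThm}
Let $n\ge5$ and $\lambda=-1$. Every $u_0\in L^2$ with $M(u_0)<c_nM(Q)$ gives rise to a global solution which scatters, where
\begin{equation}\label{cn}
c_n=6\Bigl(\frac n{n-1}\Bigr)^{\frac n4}B\Bigl(\frac{n-2}{n+4},\frac n{n+4}\Bigr)^{-\frac{n+4}4}
\end{equation}
and $B$ is Euler's Beta function. One has $c_n>\frac13$ for all $n\ge5$, and $c_n\to6e^{-9/4}\approx0.63$.
\end{theorem}

\begin{remark}
We do not reach the conjectured threshold $M(Q)$ for nonradial data. We also do not treat $5\le n\le7$ in Theorems \ref{MainThm} and \ref{InfThm}. The condition $n\ge8$ ensures that the mass alone controls the nonlinearity in a Lebesgue space.
\end{remark}

We now describe the proof of Theorem \ref{MainThm}. As in Bourgain \cite{Bou99} and Tao \cite{Tao05}, we split time into polynomially many intervals on which the incoming and outgoing free waves are very small. We show that none of them can be much longer than its shortest subinterval of nonlinear activity. There are three steps.

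First, high frequencies decay with a gain of more than two derivatives. This is a quantitative form of the gain of regularity in \cite{PauSha}.

Second, we subtract from $u$ the free wave obtained by averaging $e^{-it\Delta^2}u(t)$ in time. What remains is bounded in $H^2$, up to negligible frequencies. Here we use the double Duhamel argument of \cite{CKSTT} and Tao \cite{Tao07}; see also Roy \cite{Roy}. The remaining part has an almost conserved energy, in the spirit of \cite{Imethod}, and this energy is bounded from below.

Third, an interaction Morawetz estimate finds a long interval on which the nonlinearity is weak. There the double Duhamel argument makes the energy small, which is a contradiction. With the usual weight $|x-y|$, the principal symbol of the commutator changes sign for fourth-order dispersion. Logarithmically averaged cutoffs, as in Dodson and Murphy \cite{DodMur}, would cost an exponential. We use the weight $|x-y|^{3/2}$, which gives both a sign and a power gain.

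No step uses a stability lemma, whose constants are exponential. The argument therefore tolerates polynomially small errors, and Theorem \ref{InfThm} follows by splitting the data as in Bourgain \cite{Bou98} and Vargas and Vega \cite{VarVeg}.

Section \ref{SecNot} contains notation and preliminary results. Section \ref{SecRed} reduces the polynomial bound to a rigidity statement, and Section \ref{SecReg} establishes the gain of regularity. Theorems \ref{MainThm} and \ref{InfThm} are proved in Section \ref{SecProof}, and Theorem \ref{FocThm} in Section \ref{SecFoc}.

\section{Notations and some preliminary results}\label{SecNot}

Until Section \ref{SecFoc} we assume $n\ge8$ and $\lambda=1$. We write $X\lesssim Y$ for $X\le CY$ with $C=C(n)$. When a parameter $A\ge2$ has been fixed, $X\lessapprox Y$ means $X\le A^CY$ with $C=C(n)$. We set $S(t)=e^{it\Delta^2}$, $\langle f,g\rangle=\int f\bar g$, and
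$$\alpha=\frac8n\le1,\qquad F(u)=|u|^\alpha u,\qquad q=2+\alpha,\qquad p=\frac{2n}{n+8},\qquad\gamma=\frac n{n+4}.$$
We define $r_\pm$ by $1/r_\pm=1/q\mp\gamma/n$. The space-time norms are
$$Z=L^q_{t,x},\qquad Z'=L^{q'}_{t,x},\qquad\|h\|_{\cN}=\bigl\||\nabla|^{-\gamma}h\bigr\|_{L^{q'}_tL^{r_-'}_x}.$$
Note that $q'=q/(1+\alpha)$. H\"older's inequality gives
\begin{equation}\label{Fbounds}
\|F(f)\|_{L^p}=\|f\|_{L^2}^{1+\alpha},\qquad
\|F(f)-F(g)\|_{Z'}\lesssim(\|f\|_Z+\|g\|_Z)^\alpha\|f-g\|_Z.
\end{equation}

Let $\psi$ be smooth and radial, with $0\le\psi\le1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For dyadic $N$, let $P_{\le N}$ be the multiplier with symbol $\psi(\xi/N)$, and let $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$. We use Bernstein's inequalities freely.

The kernels of $S(t)$ and $P_NS(t)$ are $O(|t|^{-n/4})$ and $O(N^n\langle N^4t\rangle^{-n/2})$; see \cite{BKS} and \cite[Section 2]{PauSha}. Interpolating with the $L^2$ bound, we get
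\begin{equation}\label{Disp}
\|S(t)\|_{L^p\to L^{p'}}\lesssim|t|^{-2},\qquad\|P_NS(t)\|_{L^p\to L^{p'}}\lesssim N^8\langle N^4t\rangle^{-4}.
\end{equation}
We also record the interpolation inequality
\begin{equation}\label{Interp}
\|f\|_{L^q}\le\|f\|_{L^2}^{1-\gamma/2}\|f\|_{L^{p'}}^{\gamma/2}.
\end{equation}
The Strichartz estimates of Pausader \cite{Pau07} and Sobolev's inequality give, for solutions of $i\partial_ty+\Delta^2y=h$ on an interval containing $t_0$,
\begin{equation}\label{Stri}
\|y\|_{L^\infty_tL^2_x}+\|y\|_Z+\bigl\||\nabla|^\gamma y\bigr\|_{L^q_tL^{r_-}_x}\lesssim\|y(t_0)\|_{L^2}+\|h\|_{\cN},
\qquad\|h\|_{\cN}\lesssim\|h\|_{Z'}.
\end{equation}

For $u_0\in\cZ$, a solution of \eqref{4NLS} is a function $u$ which lies in $Z(J)$ for compact subintervals $J$ of its lifespan and satisfies
$$u(t)=S(t)u_0+i\int_0^tS(t-s)F(u(s))\,ds.$$
By \eqref{Stri}, the integral is continuous in time with values in $L^2$. By \eqref{Fbounds}, \eqref{Stri} and the contraction principle, there is a unique maximal solution, and it can be continued as long as its $Z$-norm is finite. If $u\in Z(\R)$, then $S(-t)u(t)-u_0$ converges in $L^2$ as $t\to\pm\infty$.

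The next lemma is a variant of the refined Strichartz inequality in \cite[Section 3]{PauSha}.

\begin{lemma}\label{BesovLem}
If $\hat f_N$ is supported in $\{N/2\le|\xi|\le2N\}$, then $\|\sum_Nf_N\|_{\cZ}^q\lesssim\sum_N\|f_N\|_{L^2}^q$.
\end{lemma}

\begin{proof}
Let $g_N=S(t)f_N$ and $a_N=\|f_N\|_{L^2}$. By \eqref{Stri} and Bernstein's inequality, $\|g_N\|_{L^q_tL^{r_\pm}_x}\lesssim N^{\pm\gamma}a_N$. Since $q\le4$ and $1/r_++1/r_-=2/q$, the square function estimate gives
$$\Bigl\|\sum_Ng_N\Bigr\|_Z^q\lesssim\sum_{N\le N'}\iint|g_N|^{\frac q2}|g_{N'}|^{\frac q2}
\lesssim\sum_{N\le N'}\Bigl(\frac N{N'}\Bigr)^{\frac{\gamma q}2}a_N^{\frac q2}a_{N'}^{\frac q2}\lesssim\sum_Na_N^q.\qedhere$$
\end{proof}

\section{Reduction to an interval with small free waves}\label{SecRed}

Theorems \ref{MainThm} and \ref{InfThm} both follow from an estimate for approximate solutions.

\begin{theorem}\label{RobustThm}
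There exists $C_0=C_0(n)$ with the following property. Let $A\ge2$, let $I$ be a compact interval, and let $u\in C(I,L^2)\cap Z(I)$ solve $i\partial_tu+\Delta^2u+F(u)=e$. If
$$\sup_{t\in I}\|u(t)\|_{L^2}\le A\quad\hbox{and}\quad\|e\|_{Z'(I)}\le A^{-C_0},$$
then $\|u\|_{Z(I)}\le A^{C_0}$.
\end{theorem}

We fix a small constant $\eps=\eps(n)$, to be chosen in Lemma \ref{DecayLem}, and then a large constant $C_1=C_1(n)$. Let $D$ be the dyadic number with $A^{C_1}\le D<2A^{C_1}$, and set
\begin{equation}\label{Param}
T=D^{6(n+4)},\qquad K=T^n,\qquad L=K^{18},\qquad\theta=L^{-2}.
\end{equation}
The constants in $\lesssim$ and $\lessapprox$ will never depend on $C_1$.

It is convenient to absorb the error term. Write $I=[t_-,t_+]$. We consider pairs $u,y\in C(I,L^2)\cap Z(I)$ such that
\begin{equation}\label{Pair}
\begin{gathered}
i\partial_ty+\Delta^2y+F(u)=0,\\
\|u\|_{L^\infty(I,L^2)}\le A,\qquad\|u-y\|_{L^\infty(I,L^2)}+\|u-y\|_{Z(I)}\le\theta.
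\end{gathered}
\end{equation}
We let
$$z(t)=S(-t)y(t),\qquad z_\pm=z(t_\pm),\qquad y_\pm(t)=S(t)z_\pm,$$
so that $y_-$ and $y_+$ are the incoming and outgoing free waves. For all $t,t'\in I$,
\begin{equation}\label{Duh}
z(t)-z(t')=i\int_{t'}^tS(-s)F(u(s))\,ds,\qquad\|z(t)\|_{L^2}\le2A,\qquad\|F(u(t))\|_{L^p}\le A^2.
\end{equation}
A \emph{unit interval} is an interval of length one.

\begin{proposition}\label{Rigid}
There is no pair satisfying \eqref{Pair} with $[0,L]\subset I$ and
\begin{align}
&\|y_\pm\|_{Z([0,L])}\le\theta,\label{H1}\\
&\|u\|_{Z(J)}\le\eps\quad\hbox{for every unit interval }J\subset[0,L],\label{H2}\\
&\|u\|_{Z([0,1])}=\eps.\label{H3}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{RobustThm}, assuming Proposition \ref{Rigid}]
Let $y$ solve the linear equation in \eqref{Pair} with $y(t_-)=u(t_-)$. If $C_0$ is large, then \eqref{Pair} holds by \eqref{Stri}. Since $\|y_\pm\|_{Z(\R)}\lesssim A$, we can divide $I$ into $O((A/\theta)^q)$ intervals $I_j$ on which $\|y_\pm\|_{Z(I_j)}\le\theta$.

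Suppose that $\|u\|_{Z(I_j)}\ge\eps$, and let $J_0\subset I_j$ be a shortest interval with $\|u\|_{Z(J_0)}=\eps$. All the norms involved are scale invariant, so we may assume that $|J_0|=1$. Every unit interval in $I_j$ then carries $Z$-norm at most $\eps$.

If $|I_j|\ge2L$, then $I_j$ contains an interval of length $L$ which has $J_0$ at one of its ends. After a time translation and possibly the reversal $u\mapsto\bar u(-t)$, which exchanges $y_-$ and $y_+$, this contradicts Proposition \ref{Rigid}. Hence $|I_j|<2L$, and $\|u\|_{Z(I_j)}^q\le2L\eps^q$. Summing over $j$, we obtain
$$\|u\|_{Z(I)}^q\lesssim L(A/\theta)^q,$$
and the right hand side is bounded by a power of $A$.
\end{proof}

From now until the end of Subsection \ref{SubEnd}, we assume that \eqref{Pair} and \eqref{H1}--\eqref{H3} hold, and we look for a contradiction.

\section{Gaining regularity when the free waves are small}\label{SecReg}

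We set
$$\sigma=2+\frac2n,\qquad\sigma_1=2+\frac4n.$$
Then
\begin{equation}\label{Expo}
2<\sigma<\sigma_1<1+\alpha+\gamma\le2+\gamma,\qquad\sigma<\tfrac83\le4\gamma.
\end{equation}

\subsection{Decay of the high frequencies}

We start with a linear form of the nonlinear estimate in \cite[Lemma 4.1]{PauSha}.

\begin{lemma}\label{NonlinLem}
For every $f\in Z(J)$ and every dyadic $N$,
$$\|P_{>N}F(f)\|_{\cN(J)}\lesssim\|f\|_{Z(J)}^\alpha\Bigl(\|P_{>N}f\|_{Z(J)}+\sum_{N'\le N}\Bigl(\frac{N'}N\Bigr)^{\sigma_1}\|P_{N'}f\|_{Z(J)}\Bigr).$$
\end{lemma}

\begin{proof}
Let $g=P_{\le N}f$. The contribution of $F(f)-F(g)$ is acceptable by \eqref{Fbounds} and \eqref{Stri}. The real differential $F'$ is H\"older continuous of order $\alpha$, and $|F'(\zeta)|\lesssim|\zeta|^\alpha$. Therefore
\begin{multline*}
\bigl|F(g(x-h))-F(g(x))+F'(g(x))[h\cdot\nabla g(x)]\bigr|\\
\lesssim|g(x-h)-g(x)|^{1+\alpha}+|g(x)|^\alpha\,|g(x-h)-g(x)+h\cdot\nabla g(x)|.
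\end{multline*}
The kernel of $P_{\le N}$ is even and has integral one. Integrating in $h$ against it, and using $1/r_-'=\alpha/q+1/r_+$, we find
$$\|P_{>N}F(g)\|_{L^{r_-'}}\lesssim N^{-1-\alpha}\|\nabla g\|_{L^{(1+\alpha)r_-'}}^{1+\alpha}+N^{-2}\|g\|_{L^q}^\alpha\|\nabla^2g\|_{L^{r_+}}.$$
The operator $|\nabla|^{-\gamma}$ gains a factor $N^{-\gamma}$ on this function. Put $a_{N'}=\|P_{N'}f\|_{Z(J)}$. Bernstein's inequality and integration in time give
$$\|P_{>N}F(g)\|_{\cN(J)}\lesssim\Bigl(\sum_{N'\le N}\Bigl(\frac{N'}N\Bigr)^{\frac{1+\alpha+\gamma}{1+\alpha}}a_{N'}\Bigr)^{1+\alpha}
+\|f\|_{Z(J)}^\alpha\sum_{N'\le N}\Bigl(\frac{N'}N\Bigr)^{2+\gamma}a_{N'}.$$
By H\"older's inequality and \eqref{Expo}, the first term is $\lesssim\sum_{N'\le N}(N'/N)^{\sigma_1}a_{N'}^{1+\alpha}$. Since $a_{N'}\lesssim\|f\|_{Z(J)}$, the lemma follows.
\end{proof}

\begin{lemma}\label{DecayLem}
If $\eps=\eps(n)$ is small enough, then for every unit interval $J\subset[0,L]$ and every dyadic $N$,
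$$\|P_{>N}u\|_{Z(J)}+\|P_{>N}F(u)\|_{\cN(J)}\lesssim\omega(N):=\theta+A^2\min(1,N^{-\sigma}).$$
\end{lemma}

\begin{proof}
Let $\Omega$ be the supremum of $\|P_{>N}u\|_{Z(J)}/\omega(N)$ over all such $J$ and $N$. It is finite, because $\omega\ge\theta$. Since $\sigma_1>\sigma$, Lemma \ref{NonlinLem} and \eqref{H2} give
\begin{equation}\label{FOmega}
\|P_{>N}F(u)\|_{\cN(J)}\lesssim\eps^\alpha\Omega\,\omega(N).
\end{equation}
Let $N\ge1$ and $J=[t_0,t_0+1]$ with $t_0\ge1$. For $t\in J$ we write
$$P_{>N}y(t)=P_{>N}y_-(t)+\Phi(t)+i\int_{t_0-1}^tS(t-s)P_{>N}F(u(s))\,ds,$$
where $\Phi(t)=S(t)P_{>N}(z(t_0-1)-z_-)$. We have $\|\Phi(t)\|_{L^2}\lesssim A$, while \eqref{Duh} and \eqref{Disp} give
$$\|\Phi(t)\|_{L^{p'}}\lesssim A^2\sum_{N'>N}\int_1^\infty N'^{-8}h^{-4}\,dh\lesssim A^2N^{-8}.$$
By \eqref{Interp}, $\|\Phi\|_{Z(J)}\lesssim A^2N^{-4\gamma}\le A^2N^{-\sigma}$. Combining this with \eqref{H1}, \eqref{Pair}, \eqref{Stri} and \eqref{FOmega}, we obtain
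$$\|P_{>N}u\|_{Z(J)}\lesssim(1+\eps^\alpha\Omega)\,\omega(N).$$
If $t_0<1$, the same bound follows by integrating from $t_+$, with $y_+$ and $t_0+2$ in place of $y_-$ and $t_0-1$. If $N<1$, it follows from \eqref{H2}. Thus $\Omega\lesssim1+\eps^\alpha\Omega$, so that $\Omega\lesssim1$ for small $\eps$. We conclude with \eqref{FOmega}.
\end{proof}

\subsection{Removing the radiation}

Lemma \ref{DecayLem} does not bound $u$ in $H^2$, because $u$ may contain dispersed waves of large mass and high frequency. We remove them by setting
\begin{equation}\label{Defb}
\bar z=\frac1L\int_0^Lz(t')\,dt',\qquad b(t)=y(t)-S(t)\bar z.
\end{equation}
Then $\|b(t)\|_{L^2}\le4A$ and $i\partial_tb+\Delta^2b+F(u)=0$.

\begin{lemma}\label{CloseLem}
For every unit interval $J\subset[0,T]$, we have $\|u-b\|_{Z(J)}\lesssim A^2K^{-3}$.
\end{lemma}

\begin{proof}
By \eqref{Pair} it suffices to estimate $S(t)\bar z$. The times $t'\le L^{1/2}$ in \eqref{Defb} contribute $O(AL^{-1/2})$, by \eqref{Stri}. If $t'\ge L^{1/2}\ge2T$ and $t\in J$, then \eqref{Duh} and \eqref{Disp} give
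$$\|S(t)(z(t')-z_+)\|_{L^{p'}}\lesssim A^2\int_{t'}^\infty(s-t)^{-2}\,ds\lesssim A^2L^{-1/2}.$$
By \eqref{Interp} and \eqref{H1}, $\|S(t)z(t')\|_{Z(J)}\lesssim\theta+A^2L^{-\gamma/4}$. Finally, $L^{-\gamma/4}\le L^{-1/6}=K^{-3}$.
\end{proof}

The next lemma says that the nearby nonlinearity controls $b$ in $L^2$.

\begin{lemma}\label{DDLem}
If $[t-d,t+d]\subset[0,L]$, then for every dyadic $N$,
$$\|P_Nb(t)\|_{L^2}^2\lesssim\|P_NF(u)\|_{\cN([t-d,t+d])}^2+\frac{A^4}{N^8d^2}+\frac{A^4}{N^4L}+\frac1L.$$
\end{lemma}

\begin{proof}
For $0\le t_1\le t_2\le L$, let
$$\Gamma(t_1,t_2)=\langle P_N(z(t_1)-z_-),P_N(z(t_2)-z_+)\rangle.$$
By \eqref{Duh}, this is a double integral over $t_-\le s'\le t_1$ and $t_2\le s\le t_+$. By \eqref{Disp}, its integrand is $O(A^4N^8\langle N^4(s-s')\rangle^{-4})$. Therefore
\begin{equation}\label{Gam1}
|\Gamma(t_1,t_2)|\lesssim A^4\langle N^4(t_2-t_1)\rangle^{-2}.
\end{equation}
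When $t_1=t_2=t$, we estimate the part where $s,s'\in[t-d,t+d]$ by \eqref{Stri}. On the remaining part $s-s'\ge d$. This gives
\begin{equation}\label{Gam2}
|\Gamma(t,t)|\lesssim\|P_NF(u)\|_{\cN([t-d,t+d])}^2+A^4N^{-8}d^{-2}.
\end{equation}

Next, \eqref{H2} gives $\|F(u)\|_{Z'([0,L])}\le L$. Hence, for $t'\in[0,L]$, \eqref{Duh} and \eqref{H1} give
$$|\langle P_N(z(t')-z(0)),P_Nz_\pm\rangle|\le\|F(u)\|_{Z'([0,L])}\|P_N^2y_\pm\|_{Z([0,L])}\lesssim L\theta=L^{-1}.$$
Let $R(t_1,t_2)=\re\langle P_Nz(t_1),P_Nz(t_2)\rangle$, which is symmetric in $t_1,t_2$. Expanding $\Gamma$, we find that for $t_1\le t_2$,
$$R(t_1,t_2)=\kappa_N+\re\Gamma(t_1,t_2)+O(L^{-1}),$$
where $\kappa_N$ does not depend on $t_1$ or $t_2$. This constant cancels in the identity
$$\|P_Nb(t)\|_{L^2}^2=R(t,t)-\frac2L\int_0^LR(t,t')\,dt'+\frac1{L^2}\int_0^L\!\!\int_0^LR(t',t'')\,dt'dt''.$$
We apply \eqref{Gam2} to the first term and \eqref{Gam1} to the other two.
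\end{proof}

We now collect the properties of the function
$$v=P_{\le K}b.$$
It is smooth in $x$, is $C^1$ in $t$, and solves
\begin{equation}\label{Eqv}
i\partial_tv+\Delta^2v+F(v)=f,\qquad f:=F(v)-P_{\le K}F(u).
\end{equation}

\begin{lemma}\label{vLem}
For every unit interval $J\subset[0,T]$,
\begin{gather}
\|u-v\|_{Z(J)}\lesssim A^2K^{-\sigma},\qquad\|v\|_{Z(J)}\le1,\qquad\|\nabla v\|_{Z(J)}\lesssim A^2,\label{v1}\\
\|f\|_{Z'(J)}\lesssim A^2K^{-1},\qquad\|\partial_tv\|_{Z(J)}\lesssim A^3K^{4-\sigma}.\label{v2}
\end{gather}
For $t\in[1,T]$ and $1\le\Lambda\le K$,
\begin{equation}\label{v3}
\sum_{\Lambda<N\le2K}N^4\|P_Nb(t)\|_{L^2}^2\lesssim A^4\Lambda^{-4/n},\qquad\|v(t)\|_{H^2}\lesssim A^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta\le K^{-3}$, Lemmas \ref{DecayLem} and \ref{CloseLem} give
\begin{equation}\label{PNv}
\|P_Nu\|_{Z(J)}+\|P_Nv\|_{Z(J)}\lesssim A^2\min(1,N^{-\sigma})\qquad\hbox{for }N\le2K.
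\end{equation}
Together with $u-v=P_{>K}u+P_{\le K}(u-b)$, these bounds yield \eqref{v1}. For the first bound in \eqref{v2}, we write $f=P_{>K}F(v)+P_{\le K}(F(v)-F(u))$ and use
$$\|P_{>K}F(v)\|_{Z'}\lesssim K^{-1}\|v\|_Z^\alpha\|\nabla v\|_Z.$$

For the second bound, we have $\partial_tv=i\Delta^2v+iP_{\le K}F(u)$, and $\|\Delta^2v\|_{Z(J)}\lesssim A^2K^{4-\sigma}$ by \eqref{PNv}. Since $\|P_{\le N}u\|_{L^\infty_x}^\alpha\lesssim AN^4$, telescoping gives
$$\|F(P_{\le K}u)\|_{Z(J)}\lesssim\sum_{N\le K}AN^4\|P_Nu\|_{Z(J)}\lesssim A^3K^{4-\sigma}.$$
Bernstein's inequality from $L^r$ to $L^q$, with $1/r=1/q+4/n\le1$, gives
$$\|P_{\le K}(F(u)-F(P_{\le K}u))\|_{Z(J)}\lesssim K^4A\,\|P_{>K}u\|_{Z(J)}\lesssim A^3K^{4-\sigma}.$$

Finally, Lemma \ref{DDLem} with $d=1$ and Lemma \ref{DecayLem} give, for $1<N\le2K$,
$$N^4\|P_Nb(t)\|_{L^2}^2\lesssim A^4N^{4-2\sigma}+A^4N^{-4}+(A^4+N^4)L^{-1}.$$
Since $4-2\sigma=-4/n$ and $L=K^{18}$, summation in $N$ gives \eqref{v3}.
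\end{proof}

\section{Proof of Theorems \ref{MainThm} and \ref{InfThm}}\label{SecProof}

\subsection{The energy stays large}

We define
$$\cE(t)=\frac12\langle\Delta^2P_{\le K}b(t),b(t)\rangle+\frac1q\|v(t)\|_{L^q}^q.$$
Both terms are nonnegative. Using only one projection in the first term avoids a commutator.

\begin{lemma}\label{EnergyLem}
If $C_1$ is large, then $\cE(t)\gtrsim1$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
We have $\cE'=\re\langle\partial_tv,\Delta^2b+F(v)\rangle$. We substitute $\Delta^2b=-i\partial_tb-F(u)$ and use that $\langle P_{\le K}\partial_tb,\partial_tb\rangle$ is real. This gives
$$\cE'=\re\langle\partial_tv,F(v)-F(u)\rangle.$$
By \eqref{Fbounds}, \eqref{v1} and \eqref{v2},
$$\int_0^T|\cE'|\,dt\lesssim TA^5K^{4-2\sigma}=A^5T^{-3}.$$
On the other hand, \eqref{H3} and \eqref{v1} give $\|v\|_{Z([0,1])}\ge\eps/2$. Hence $\cE\ge(\eps/2)^q/q$ at some time in $[0,1]$, and the lemma follows.
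\end{proof}

\subsection{An interaction Morawetz estimate}

\begin{lemma}\label{MorLem}
We have $\displaystyle\int_1^T\|v(t)\|_{L^q}^q\,dt\lessapprox T^{1-\frac1{n+4}}$.
\end{lemma}

\begin{proof}
Let $R=T^{1/2}$ and, for $w\in\R^n$,
$$a(w)=w\,\mu(w)\,\psi(w/R^2),\qquad\mu(w)=(1+|w|^2/R^2)^{-1/4}.$$
The vector field $a$ is odd, and its differential $\Sigma=\nabla a$ is symmetric. We have $|a|\lesssim R^{3/2}$, $|\Sigma|\lesssim1$, and $|\nabla^ka|\lesssim R^{-1}$ for $2\le k\le6$. Moreover,
\begin{equation}\label{Sigma}
\begin{aligned}
&\Sigma=\mu\,(\mathrm{Id}-E),\quad E=\frac12\,\frac{w\otimes w}{R^2+|w|^2},&&\hbox{if }|w|\le R^2,\\
&|\Sigma|\lesssim R^{-1/2},&&\hbox{if }|w|\ge R^2.
\end{aligned}
\end{equation}

Let $\Psi(t,x,x')=v(t,x)v(t,x')$. By \eqref{Eqv},
$$\partial_t\Psi=i(H+U)\Psi-i(f\otimes v+v\otimes f),$$
where $H=\Delta_x^2+\Delta_{x'}^2$ and $U=|v(x)|^\alpha+|v(x')|^\alpha$. In terms of $\sS=\nabla_x+\nabla_{x'}$ and $\sd=\nabla_x-\nabla_{x'}$,
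$$H=\tfrac18(\sS\cdot\sS+\sd\cdot\sd)^2+\tfrac12(\sS\cdot\sd)^2.$$
The operator $\cA=a(x-x')\cdot\sd+(\dv a)(x-x')$ is antisymmetric. We set $G(t)=\langle i\cA\Psi,\Psi\rangle$. By \eqref{v3}, $|G|\lessapprox R^{3/2}$ on $[1,T]$, and
\begin{equation}\label{Gdot}
G'=\langle[H,\cA]\Psi,\Psi\rangle+2\re\langle\cA\Psi,U\Psi\rangle-2\re\langle\cA\Psi,f\otimes v+v\otimes f\rangle.
\end{equation}

\emph{The linear term.} We sum over repeated indices. We have $[\sS_j,\cA]=0$ and $[\sd_j,\cA]=2\Sigma_{jl}\sd_l+2\partial_j\dv a$. Hence
$$[H,\cA]=\Sigma_{lk}\bigl((\sS\cdot\sS+\sd\cdot\sd)\,\sd_l\sd_k+2(\sS\cdot\sd)\,\sS_l\sd_k\bigr),$$
up to an operator of order at most three whose coefficients are derivatives of $a$ of order at least two. Let $m_{jl}=\sS_j\sd_l\Psi$ and $\tilde m_{jl}=\sd_j\sd_l\Psi$. Integrating by parts,
$$\langle[H,\cA]\Psi,\Psi\rangle=\iint\mathcal Q\,dx\,dx'+O\bigl(R^{-1}\|\Psi\|_{H^2}^2\bigr),$$
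where
$$\mathcal Q=\Sigma_{lk}\bigl(m_{jl}\overline{m_{jk}}+\tilde m_{jl}\overline{\tilde m_{jk}}\bigr)+2\re\bigl(\tr m\;\overline{\Sigma_{lk}m_{lk}}\bigr).$$
Suppose that $|x-x'|\le R^2$. The matrix $E$ has rank one and $0\le E\le\frac12$. Writing $|m|$ for the Hilbert--Schmidt norm, we get $|E_{lk}m_{lk}|\le|m|/2$, and so
$$\mu^{-1}\mathcal Q\ge\tfrac12|m|^2+2|\tr m|^2-|\tr m|\,|m|\ge\tfrac38|m|^2\ge0.$$
In the remaining region we use the second line of \eqref{Sigma}. Since $\|\Psi\|_{H^2}\lesssim\|v\|_{H^2}^2$, we conclude that
$$\langle[H,\cA]\Psi,\Psi\rangle\ge-CR^{-1/2}\|v\|_{H^2}^4.$$

\emph{The potential term.} Integrating by parts and using the symmetry in $x,x'$,
\begin{align*}
2\re\langle\cA\Psi,U\Psi\rangle&=\frac{2\alpha}q\iint(\dv a)(x-x')\,|v(x)|^q|v(x')|^2\,dx\,dx'\\
&\ge c\,\mathcal I-CR^{-1/2}\|v\|_{H^2}^{q+2},
\end{align*}
where
$$\mathcal I(t)=\iint_{|x-x'|\le R}|v(x)|^q|v(x')|^2\,dx\,dx'.$$

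\emph{The forcing term.} The last term in \eqref{Gdot} is
$$O\bigl(R^{3/2}\|f\|_{L^{q'}}\|v\|_{W^{1,q}}\|v\|_{H^1}^2\bigr).$$

We integrate \eqref{Gdot} over $[1,T]$ and apply Lemma \ref{vLem}. This gives
\begin{equation}\label{Iint}
\int_1^T\mathcal I\,dt\lessapprox R^{3/2}+TR^{-1/2}+TR^{3/2}K^{-1}\lesssim T^{3/4}.
\end{equation}
It remains to compare $\mathcal I$ with the potential energy. On a unit cube $\square$, the Gagliardo--Nirenberg inequality reads $\|v\|_{L^q(\square)}^q\lesssim\|v\|_{L^2(\square)}^\alpha\|v\|_{H^2(\square)}^2$. It follows that
$$\|v\|_{L^q(\square)}^q\lesssim\bigl(\|v\|_{L^q(\square)}^q\|v\|_{L^2(\square)}^2\bigr)^{\frac4{n+4}}\|v\|_{H^2(\square)}^{\frac{2n}{n+4}}.$$
Summing over a tiling of $\R^n$ with H\"older's inequality, we get $\|v\|_{L^q}^q\lessapprox\mathcal I^{4/(n+4)}$ on $[1,T]$. The lemma now follows from \eqref{Iint} and H\"older's inequality in time.
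\end{proof}

\subsection{End of the proof of Proposition \ref{Rigid}}\label{SubEnd}

Recall that $T^{1/(n+4)}=D^6$. By Lemma \ref{MorLem}, there is an interval $J_\ast\subset[1,T]$ of length $3D$ such that $\|v\|_{Z(J_\ast)}^q\lessapprox D^{-5}$. We choose $t_1$ in its middle third such that
$$\|v(t_1)\|_{L^q}^q\lessapprox D^{-6}.$$
By \eqref{v1}, we also have $\|u\|_{Z(J_\ast)}^q\lessapprox D^{-5}$. Since $2(1+\alpha)\ge q$, this implies
$$\|F(u)\|_{\cN(J_\ast)}^2\lesssim\|u\|_{Z(J_\ast)}^{2(1+\alpha)}\lessapprox D^{-5}.$$

The kinetic part of $\cE(t_1)$ is bounded by a constant times $\sum_{N\le2K}N^4\|P_Nb(t_1)\|_{L^2}^2$. We split the sum into three ranges.
\begin{itemize}
\item The frequencies $N\le D^{-1/4}$ contribute $O(A^2D^{-1})$, since $\|b\|_{L^2}\le4A$.
\item The frequencies $N>D$ contribute $O(A^4D^{-4/n})$, by \eqref{v3}.
\item For the other frequencies we apply Lemma \ref{DDLem} with $d=D$. Their contribution is
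$$\lessapprox\sum_{D^{-1/4}<N\le D}\bigl(N^4D^{-5}+N^{-4}D^{-2}+(1+N^4)L^{-1}\bigr)\lesssim D^{-1}.$$
\end{itemize}
Altogether $\cE(t_1)\le A^CD^{-4/n}$, with $C$ independent of $C_1$. Since $D\ge A^{C_1}$ and $A\ge2$, this contradicts Lemma \ref{EnergyLem} when $C_1$ is large. Proposition \ref{Rigid} and Theorem \ref{RobustThm} are proved.\qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{MainThm}]
We apply Theorem \ref{RobustThm}, with $e=0$ and $A=2+M(u_0)$, on the compact subintervals of the lifespan. The bound does not depend on the subinterval. Hence the solution is global and satisfies \eqref{Poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{InfThm}]
Let $u$ be the maximal solution. We now write $w(t)=S(t)w_0$ and $v=u-w$. Then $v$ is continuous in time with values in $L^2$, and
$$i\partial_tv+\Delta^2v+F(v)=e,\qquad e=F(v)-F(v+w).$$
Let $A_1=(2A)^{C_0}$, and let $I\ni0$ be a compact subinterval of the lifespan on which $\|v\|_{Z(I)}\le2A_1$. By \eqref{Fbounds} and the mass identity for $v$,
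$$\|e\|_{Z'(I)}\lesssim A_1A^{-C_\ast},\qquad
\sup_{t\in I}\bigl|\|v(t)\|_{L^2}^2-\|v_0\|_{L^2}^2\bigr|\le2\|e\|_{Z'(I)}\|v\|_{Z(I)}\lesssim A_1^2A^{-C_\ast}.$$
If $C_\ast$ is large, then $\|e\|_{Z'(I)}\le A_1^{-1}$ and $\sup_I\|v\|_{L^2}\le2A$. Theorem \ref{RobustThm}, applied with $2A$, improves our assumption to $\|v\|_{Z(I)}\le A_1$.

By continuity, this bound holds on the whole lifespan. So $u$ is global and $\|u\|_{Z(\R)}\le A_1+1\le A^{C_\ast}$. The remaining assertions follow from the local theory in Section \ref{SecNot}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BesovCor}]
Define $r_0\in(2,q)$ by $(q-r_0)/q=C_\ast(r_0-2)/2$, and let $2<r<r_0$. Then
$$\delta:=\frac{q-r}q-\frac{C_\ast(r-2)}2>0.$$
Let $B_0=2+\|u_0\|_{\dot B^0_{2,r}}$ and $0<\eta\le1$. Let $v_0$ be the sum of the pieces $P_Nu_0$ with $\|P_Nu_0\|_{L^2}>\eta$, and let $w_0$ be the sum of the other pieces. By almost orthogonality and Lemma \ref{BesovLem},
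$$\|v_0\|_{L^2}\le A:=C\bigl(B_0^r\eta^{2-r}\bigr)^{1/2},\qquad\|w_0\|_{\cZ}\lesssim\bigl(B_0^r\eta^{q-r}\bigr)^{1/q}.$$
Hence $A^{C_\ast}\|w_0\|_{\cZ}\le B_0^{C}\eta^\delta$, and \eqref{Split} holds when $\eta$ is a suitable negative power of $B_0$. We apply Theorem \ref{InfThm}. Continuity and scattering in $\dot B^0_{2,r}$ follow, because $L^2\subset\dot B^0_{2,r}$ and $S(t)$ is a strongly continuous group of isometries of this space.
\end{proof}

\section{The focusing case}\label{SecFoc}

In this section $n\ge5$, $\lambda=-1$ and $q=2+8/n$. We use the sharp Gagliardo--Nirenberg inequality of \cite{FIP}, in the form
\begin{equation}\label{GN}
\|f\|_{L^q}^q\le C_Q\|f\|_{L^2}^{\frac8n}\|\Delta f\|_{L^2}^2,\qquad C_Q=\frac{n+4}n\,M(Q)^{-\frac4n}.
\end{equation}

\subsection{A degenerate Gagliardo--Nirenberg inequality}

Write $\nabla'=(\partial_2,\dots,\partial_n)$. The virial identity in the directions orthogonal to the momentum, used in \cite{PauSha} and \cite{IKN}, controls $\nabla\nabla'u$ but not $\partial_1^2u$. We compensate for this with Feynman's parameter formula.

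\begin{lemma}\label{FeynLem}
For every $f\in H^2$, with $c_n$ as in \eqref{cn},
$$\frac{n-1}{n+4}\|f\|_{L^q}^q\le\Bigl(\frac{M(f)}{c_nM(Q)}\Bigr)^{\frac4n}\|\nabla\nabla'f\|_{L^2}^2.$$
\end{lemma}

\begin{proof}
For $0<\tau<1$, let $d_\tau=|\xi'|^2+\tau\xi_1^2$ be the symbol of $-\Delta_\tau$. Let $h=|\xi'|^2|\xi|^2$ and $\varpi(\tau)=6\tau(1-\tau)$. Since $d_\tau=(1-\tau)|\xi'|^2+\tau|\xi|^2$,
$$\int_0^1\frac{d\tau}{d_\tau^2}=\frac1h,\qquad\int_0^1\frac{\varpi(\tau)\,d\tau}{d_\tau^4}=\frac1{h^2}.$$
Define $f_\tau\in H^2$ by $\hat f_\tau=hd_\tau^{-2}\hat f$. Then
$$\int_0^1f_\tau\,d\tau=f,\qquad\int_0^1\|\Delta_\tau f_\tau\|_{L^2}^2\,d\tau=\|\nabla\nabla'f\|_{L^2}^2,\qquad\int_0^1\varpi\,\|f_\tau\|_{L^2}^2\,d\tau=M(f).$$
Rescaling $x_1$ in \eqref{GN}, we get
\begin{align*}
\|f_\tau\|_{L^q}&\le C_Q^{\frac1q}\,\tau^{-\frac1{n+4}}\|f_\tau\|_{L^2}^{\frac4{n+4}}\|\Delta_\tau f_\tau\|_{L^2}^{\frac n{n+4}}\\
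&=C_Q^{\frac1q}\,(\tau\varpi^2)^{-\frac1{n+4}}\bigl(\varpi\|f_\tau\|_{L^2}^2\bigr)^{\frac2{n+4}}\bigl(\|\Delta_\tau f_\tau\|_{L^2}^2\bigr)^{\frac n{2(n+4)}}.
\end{align*}
We integrate in $\tau$ and use H\"older's inequality with exponents $2$, $\frac{n+4}2$ and $\frac{2(n+4)}n$. This gives
$$\|f\|_{L^q}^q\le C_Q\Bigl(\int_0^1(\tau\varpi^2)^{-\frac2{n+4}}\,d\tau\Bigr)^{\frac{n+4}n}M(f)^{\frac4n}\|\nabla\nabla'f\|_{L^2}^2.$$
The integral equals $6^{-\frac4{n+4}}B(\frac{n-2}{n+4},\frac n{n+4})$, which gives the stated constant.
\end{proof}

\subsection{Proof of Theorem \ref{FocThm}}

We first estimate $c_n$. The quantity $B(\frac{n-2}{n+4},\frac n{n+4})^{(n+4)/4}$ is the $L^{4/(n+4)}(0,1)$ quasi-norm of $\tau^{-3/2}(1-\tau)^{-1}$. It therefore decreases, as $n$ grows, to the geometric mean $e^{5/2}$. At $n=5$ it equals $B(\frac13,\frac59)^{9/4}$, and $B(\frac13,\frac59)\approx3.98<4$. Hence
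$$\tfrac13<6e^{1/4}4^{-9/4}\le c_n\le6\,(5/4)^{5/4}e^{-5/2}<1,\qquad c_n\to6e^{-9/4}.$$

Suppose that the theorem fails. We use the following consequence of \cite[Theorem 3.1 and Propositions 5.1--5.4]{PauSha}. There is then a global solution $u$ with $0<M(u)<c_nM(Q)$, which is bounded in $H^2$ and whose orbit is precompact in $L^2$ modulo translations. Moreover, for every unit vector $\nu$ orthogonal to its conserved momentum,
$$\lim_{t\to\infty}\frac1t\int_0^t\Bigl(\|\partial_\nu\nabla u(s)\|_{L^2}^2-\frac1{n+4}\|u(s)\|_{L^q}^q\Bigr)ds=0.$$

After a rotation, the momentum is a multiple of $e_1$. Summing over $\nu=e_2,\dots,e_n$, we see that
$$\|\nabla\nabla'u(s)\|_{L^2}^2-\frac{n-1}{n+4}\|u(s)\|_{L^q}^q$$
has time average zero. By Lemma \ref{FeynLem}, this quantity is at least $c\|u(s)\|_{L^q}^q$ for some $c>0$. By precompactness and $M(u)>0$, we have $\inf_s\|u(s)\|_{L^q}>0$. This contradiction proves Theorem \ref{FocThm}.\qed

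\end{document}
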